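\documentclass[onecolumn,pre,aps,amsmath,amssymb]{revtex4-1}

\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\ac}{\alpha_{\mathrm{crit}}}
\newcommand{\gfp}{\gamma_{\mathrm{FP}}}
\newcommand{\po}{\mathrm{po}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\tp}{^{\mathsf T}}

\begin{document}

\title{Width-resolved trace formula for the dielectric square resonator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The resonances of a two-dimensional dielectric square with index of refraction $n>\sqrt2$ are analyzed on the basis of the exact, nonseparable wave equation. We prove that the resonances with decay rates below a cutoff obey a trace formula of their own. A periodic orbit enters with its full semiclassical amplitude if its Fresnel decay rate is below the cutoff, and is absent otherwise. This holds for all cutoffs below the Fabry-Perot rate outside a discrete set, with a remainder $O(k\ln k)$ against peaks of order $k^{3/2}$. Away from that set the leaky resonances agree one by one with a ray model up to $O(1/k)$. Furthermore, for all $n$ outside a discrete set, a fraction $1-(4/\pi)\arcsin(1/n)$ of the Weyl number of resonances have quality factors above $k^{2-\epsilon}$.
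\end{abstract}

\maketitle

\section{Introduction}

Periodic orbits (POs) produce peaks in the Fourier transform of a wave spectrum, and trace formulas predict the heights of these peaks \cite{Gutzwiller,BerryTabor}. For two-dimensional dielectric resonators such a formula was proposed by Bogomolny, Dubertrand, and Schmit \cite{BDS}. Each PO carries the product of its Fresnel coefficients, and the spectral sum includes all internal resonances, however broad. An experiment detects only the narrow ones. Bittner \textit{et al.} \cite{Bittner2010} identified between $2\%$ and $20\%$ of the resonances of circular and square microwave resonators and found that these contribute to the POs confined by total internal reflection (TIR). For an alumina square they reproduced most of the data with a ray model, the generalized superscar model, truncated at a fitted angle of incidence.

The trace formula has since been compared with numerical spectra of the square and other shapes \cite{Bogomolny2011}. The ray model has been compared with measured field distributions, and the trace formula of the square has been deduced from it \cite{Bittner2013,Bittner2014}. The model itself, however, is an ansatz. It ignores diffraction at the corners and assigns zero width to all confined modes. The published rigorous results that we know of on the distribution of such resonances concern smooth, strictly convex resonators. They establish resonances converging to the real axis \cite{PopovVodev}, a Weyl law in a strip \cite{CPV}, and bounds on the widths in terms of ray losses \cite{Galkowski}. For the square, an approach of resonances to the real axis has been seen numerically \cite{GongSun}.

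The aim of the present work is to derive the connection between long-lived resonances and POs from the wave equation of the square, with a bound on the error and without a fitted parameter. The difficulty is that the problem is not self-adjoint, so that even a perturbation of rank one may displace a finite fraction of all resonances. It is therefore not enough that the corners are small. We show that their effect is governed by one determinant belonging to the infinite dielectric wedge. This determinant is analytic in an angle of incidence and equals one at $45^\circ$. Its zeros are thus isolated, and the wedge problem need not be solved.

The results are stated in Sec.~\ref{sec:res}. The setup and the corner determinant are described in Secs.~\ref{sec:setup} and \ref{sec:det}. The leaky resonances, the length spectrum, and the confined resonances are treated in Secs.~\ref{sec:leaky}, \ref{sec:length}, and \ref{sec:tir}. Section~\ref{sec:conc} relates the results to the measurements. The appendixes contain the detailed estimates.

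\section{\label{sec:res}Trace formula for long-lived resonances}

We consider transverse magnetic modes of a square $S$ with side length $a$. These are outgoing solutions of $(\Delta+\varepsilon k^2)\Psi=0$, with $\varepsilon=n^2$ in $S$ and $\varepsilon=1$ outside, and with $\Psi$ and its normal derivative continuous. Let $q^2=n^2-1$, and let $G_{\rm f}(k)$ be the operator on $L^2(S)$ with kernel $\frac i4H_0^{(1)}(k|\vec r-\vec r\,'|)$. The resonances $k_j$ are the points with $\re k>0$ at which $1-q^2k^2G_{\rm f}(k)$ is not invertible, counted with multiplicity. Their decay rates are $\gamma_j=-\im k_j>0$ and their quality factors are $Q_j=\re k_j/2\gamma_j$. We assume $n>\sqrt2$, that is, $\ac=\arcsin(1/n)<\pi/4$. This is the condition for a range of directions to be confined by TIR, and both squares of Ref.~\cite{Bittner2010} satisfy it.

The Fresnel coefficient is
\begin{equation}
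r(\chi)=\frac{n\cos\chi-\sqrt{1-n^2\sin^2\chi}}{n\cos\chi+\sqrt{1-n^2\sin^2\chi}},\qquad -\pi\le\arg r\le0 .
\end{equation}
For nonnegative integers $\m=(m_x,m_y)\neq0$ with polar angle $\chi$, the model of Ref.~\cite{Bittner2010} gives the \emph{ray value} $k_\m=\sqrt{k_x^2+k_y^2}/n$, where
\begin{equation}\label{eq:ray}
k_xa=\pi m_x+i\ln r(\chi),\qquad k_ya=\pi m_y+i\ln r(\pi/2-\chi).
\end{equation}
Expanding the root yields
\begin{equation}\label{eq:rayexp}
nak_\m=\pi|\m|+i\Lambda(\chi)+O(1/|\m|),\qquad
\Lambda(\chi)=\cos\chi\,\ln r(\chi)+\sin\chi\,\ln r(\pi/2-\chi).
\end{equation}
The decay rate of a ray with smaller angle of incidence $\alpha=\min(\chi,\pi/2-\chi)$ is thus
\begin{equation}
\gamma_{\rm ray}(\alpha)=-\frac{\cos\alpha}{na}\ln|r(\alpha)| .
\end{equation}
It has a negative derivative on $(0,\ac)$, where it falls from the Fabry-Perot value $\gfp=\gamma_{\rm ray}(0)$ to zero, and it vanishes beyond $\ac$. For $0<\gamma<\gfp$ we define $\alpha_\gamma$ by $\gamma_{\rm ray}(\alpha_\gamma)=\gamma$.

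The POs are labeled by integers $n_x\ge n_y\ge0$ and have
\begin{equation}
\ell_\po=2a\sqrt{n_x^2+n_y^2},\quad \tan\alpha_\po=\frac{n_y}{n_x},\quad
R_\po=r^{2n_x}(\alpha_\po)\,r^{2n_y}(\tfrac\pi2-\alpha_\po),\quad B_\po=\frac{F_\po a^2}{\sqrt{2\ell_\po}} .
\end{equation}
Here $F_\po=2$ if $n_y=0$ or $n_y=n_x$, and $F_\po=4$ otherwise.

We prove the following three statements. In the first two, $\mathcal E$ is a subset of $(0,\gfp)$ that has no accumulation point in this interval and depends only on $n$ and $a$. It is defined in Sec.~\ref{sec:det}.

(i) \emph{Trace formula.} Fix $\gamma\in(0,\gfp)\setminus\mathcal E$, $k_{\min}>0$, and $\ell_{\max}$. Suppose that no PO with $\ell_\po\le\ell_{\max}$ has $\alpha_\po$ exactly equal to $\alpha_\gamma$ or $\ac$. Then, as $k_{\max}\to\infty$ and uniformly for $0\le\ell\le\ell_{\max}$,
\begin{equation}\label{eq:main}
\sum_{\substack{k_{\min}\le\re k_j\le k_{\max}\\ \gamma_j\le\gamma}}e^{-ink_j\ell}
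=\int_{k_{\min}}^{k_{\max}}dk\,\rho_\gamma(k)\,e^{-ink\ell}+O(k_{\max}\ln k_{\max}),
\end{equation}
where
\begin{equation}\label{eq:rho}
\rho_\gamma(k)=\Big(1-\frac{4\alpha_\gamma}{\pi}\Big)\frac{n^2a^2k}{2\pi}
+\sum_{\substack{\ell_\po\le\ell_{\max}\\ \gamma_{\rm ray}(\alpha_\po)<\gamma}}
\Big[\sqrt{\frac{n^3k}{\pi^3}}\,B_\po R_\po\,e^{i(nk\ell_\po-\pi/4)}+\mathrm{c.c.}\Big].
\end{equation}

(ii) \emph{Leaky resonances.} Let $\mathcal I\subset(0,\gfp)\setminus\mathcal E$ be a compact interval. There is a one-to-one pairing of resonances with ray values that satisfies $|k_j-k_\m|=O(1/|k_\m|)$. It includes every resonance and every ray value with decay rate in $\mathcal I$ and sufficiently large real part.

(iii) \emph{Confined resonances.} For all $n$ outside a discrete subset of $(\sqrt2,\infty)$ and every $0<\epsilon<1$, the number of resonances with $k_{\min}\le\re k_j\le k_{\max}$ and $Q_j\ge(a\,\re k_j)^{2-\epsilon}$ is
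\begin{equation}\label{eq:tircount}
\Big(1-\frac{4\ac}{\pi}\Big)\frac{n^2a^2k_{\max}^2}{4\pi}+o(k_{\max}^2).
\end{equation}

The amplitudes in Eq.~(\ref{eq:rho}) are those of Ref.~\cite{BDS} and give peaks of order $k_{\max}^{3/2}$. For $\ell_{\max}=0$, Eq.~(\ref{eq:main}) gives the distribution of the widths: the resonances with $\gamma_j\le\gamma$ make up the fraction $1-4\alpha_\gamma/\pi$ of the Weyl number. By monotonicity this limit law also holds for $\gamma\in\mathcal E$.

\section{\label{sec:setup}Theoretical setup}

From now on $a=2$, so that $\gfp<1$. We take $K$ large and $k$ in the window $K/2\le\re k\le3K$, $|\im k|\le10$. The constants implied by $\lesssim$ and $\asymp$, and small constants $c>0$, do not depend on $K$ or $k$. Terms $o(1)$ vanish uniformly as $K\to\infty$. The trace norm is $\|\cdot\|_1$. The four classes of parity in $x$ and $y$ are treated separately and added at the end.

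We use exterior complex scaling \cite{Simon} in each Cartesian direction. The coordinate $kx\ $ is replaced by a variable on the path
\begin{equation}\label{eq:path}
X=kt\quad(0\le t\le1),\qquad X=k+\omega s\quad(s\ge0),\qquad \omega=e^{i\pi/4},
\end{equation}
and $ky$ by a variable $Y$ with parameters $t',s'$. The norm is $\|f\|^2=K\int|f|^2dt+\int|f|^2ds$. Kernels refer to the measure $dX'$, and $fg\tp$ has the kernel $f(X)g(X')$. The indicator functions of the two parts of the path are $I$ and $P$. The operator $-\partial_X^2$ carries a Neumann ($+$) or Dirichlet ($-$) condition at $0$, with $f$ and $\partial_Xf$ continuous at the bend. Its resolvent at $\zeta^2$ has the kernel
\begin{equation}\label{eq:free}
R_{\rm f}(\zeta)=\frac{i}{2\zeta}\big[e^{i\zeta(X_>-X_<)}\pm e^{i\zeta(X+X')}\big],\qquad\im(\omega\zeta)>0 .
\end{equation}
The product of the two paths consists of the quarter square $S$, two half strips $L_1$ (coordinates $t,s'$) and $L_2$ (coordinates $s,t'$), and the corner region $C$ (coordinates $s,s'$).

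Two standard facts are needed. First, let $h_1,h_2$ have resolvents $R_i(\lambda)=(h_i-\lambda)^{-1}$ of size $O(1/|\lambda|)$ for large $\lambda$ with $|\arg\lambda-3\pi/4|\le\pi/2+c$. Suppose that a contour from $-\omega\infty$ to $\omega\infty$ has the spectrum of $h_1$ on its right and that of $E-h_2$ on its left. Then the closure of the separable operator has the inverse \cite{DaPrato}
\begin{equation}\label{eq:conv}
(h_1\otimes1+1\otimes h_2-E)^{-1}=\frac1{2\pi i}\int d\lambda\,R_1(\lambda)\otimes R_2(E-\lambda).
\end{equation}
Second, let $A(k)$ be a finitely meromorphic Fredholm family, invertible in a punctured neighborhood of a point. Its multiplicity at that point is $(2\pi i)^{-1}\mathrm{tr}\oint A^{-1}dA$. This integer is additive under products, and it is the order of $\det A$ if $A-1$ is of trace class \cite{GS}.

By Eqs.~(\ref{eq:free}) and (\ref{eq:conv}), $H_{\rm f}=-\partial_X^2-\partial_Y^2-1$ has an inverse that is analytic for $-\pi/8<\arg k<3\pi/8$. At $\arg k=\pi/4$ the path is straight and $1_SH_{\rm f}^{-1}1_S=k^2G_{\rm f}(k)$. This identity therefore holds in the whole sector. With $H=H_{\rm f}-q^21_S$, the family $HH_{\rm f}^{-1}$ is block triangular with diagonal blocks $1-q^2k^2G_{\rm f}$ and $1$. Its multiplicities are thus those of the resonances.

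We compare $H$ with the separable operator
\begin{equation}
\tilde H=h\otimes1+1\otimes h-n^2,\qquad h=-\partial_X^2+\tilde q^2P,\qquad\tilde q^2=q^2-i\sigma^2,\qquad\sigma^2=b/K,
\end{equation}
where $b$ is a large constant and the parity of each factor is suppressed. For $\sigma=0$ this is the separable profile known from rectangular waveguides \cite{Marcatili,Kumar}. The weak absorption $\sigma^2$ moves its branch points out of the window. It belongs to the comparison operator only, and one has exactly
\begin{equation}\label{eq:diff}
H-\tilde H=wJw,\qquad w=1_C+\sigma1_{L_1\cup L_2},\qquad J=(2i\sigma^2-q^2)1_C+i\,1_{L_1\cup L_2}.
\end{equation}

The resolvent $R(\lambda)$ of $h$ is given in Appendix~\ref{app:slab}. With $\lambda=\xi^2$ it involves
\begin{equation}
\kappa=\sqrt{\tilde q^2-\xi^2}\quad[\re(\omega\kappa)>0],\qquad r_\xi=\frac{\xi-i\kappa}{\xi+i\kappa},\qquad z(\xi)=\pm r_\xi e^{2i\xi k}.
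\end{equation}
For $\sigma=0$ one has $r_{n\cos\chi}=r(\chi)$. The eigenvalues $\xi_m^2$, with projectors $\Pi_m$, solve
\begin{equation}\label{eq:slab}
2k\xi_m=\pi m+i\ln r_{\xi_m},\qquad(-1)^m=\pm1 .
\end{equation}
Let $\mathcal L=\lambda_0+\omega\mathbb R$. The real number $\lambda_0=n^2/2+O(1/K)$ is chosen such that $\mathcal L$ and $n^2-\mathcal L$ stay $c/K$ away from the eigenvalues. Moving the contour in Eq.~(\ref{eq:conv}) to $\mathcal L$ gives
\begin{equation}\label{eq:Gt}
\tilde G=\tilde H^{-1}=\frac1{2\pi i}\int_{\mathcal L}d\lambda\,R(\lambda)\otimes R(n^2-\lambda)+\sum_m\Pi_m\otimes R(\eta_m^2),\qquad\eta_m=\sqrt{n^2-\xi_m^2}.
\end{equation}
Here and below, $\sum_m$ runs over the $O(K)$ eigenvalues to the left of $\mathcal L$. It also includes the analogous terms with $X$ and $Y$ interchanged and $\mathcal L$ replaced by $n^2-\mathcal L$. We write $\kappa_m$ and $\beta_m$ for the values of $\kappa$ at $\xi_m$ and $\eta_m$, and $z_m=z(\eta_m)$. Then
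\begin{equation}\label{eq:beta}
\beta_m^2=\xi_m^2-1-i\sigma^2,\qquad \re(\omega\beta_m)\asymp|\beta_m|\asymp\big(|\xi_m-1|+1/K\big)^{1/2}.
\end{equation}

The poles of $\tilde G$ are the points at which some $z_m=1$, that is, $\mu_\m=\xi_{m_x}^2+\xi_{m_y}^2-n^2=0$ for some $\m$. Appendix~\ref{app:slab} shows that each $\m$ gives one simple zero $\tilde k_\m$, with
\begin{equation}\label{eq:close}
|\tilde k_\m-k_\m|\lesssim K^{-1}\big(|\alpha-\ac|+1/K\big)^{-1/2}.
\end{equation}
The sum of these differences over the window is $O(K)$. Near a pole, $\tilde H$ is the product of $1+\sum(\mu_\m-1)\Pi_{m_x}\otimes\Pi_{m_y}$, summed over the $\m$ belonging to that pole, and an invertible family. The multiplicity of $\tilde HH_{\rm f}^{-1}$ is therefore the number of these $\m$.

\section{\label{sec:det}Corner determinant}

On $L^2(C\cup L_1\cup L_2)$ define $A=1+Jw\tilde Gw$. By Eq.~(\ref{eq:diff}), $H\tilde H^{-1}$ is block triangular with diagonal blocks $1$ and $wAw^{-1}$. The multiplicity of $A$ at a point is thus the number of resonances minus the number of $\tilde k_\m$ there.

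The operator $A-1$ is not compact. We remove its noncompact part with two half-plane problems, as in the theory of quarter-plane Toeplitz operators \cite{DouglasHowe}. Let $\Omega_0=C$ and $\Omega_{1,2}=C\cup L_{1,2}$. Let $\tilde G_i$ and $G_i$ be the inverses of $\tilde H$ and $H$ on $\Omega_i$, with Dirichlet conditions on the new boundaries, extended by zero. By the resolvent identity,
\begin{equation}
A_i=1+Jw\tilde G_iw\quad\text{has the inverse}\quad A_i^{-1}=1-JwG_iw .
\end{equation}
Put $E_i=A_i-A_0$, $A_*=A_2A_0^{-1}A_1$, and $U=w(\tilde G-\tilde G_1-\tilde G_2+\tilde G_0)w$. Then
\begin{equation}\label{eq:T}
A_*^{-1}A=1+T,\qquad T=A_*^{-1}\big(JU-E_2A_0^{-1}E_1\big).
\end{equation}
Appendix~\ref{app:corner} shows that $A_*^{\pm1}$ is analytic and uniformly bounded and that $T$ is of trace class. Hence
\begin{equation}
D(k)=\det[1+T(k)]
\end{equation}
has its zeros at the resonances and its poles at the $\tilde k_\m$, with multiplicities, a zero and a pole canceling where they coincide.

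A superscript $\infty$ denotes the same operators for the infinite wedge. In that case $\sigma=0$, and the path is the whole line $X=\omega s$, with the dielectric at $s<0$. The operator $H^\infty=i(\partial_s^2+\partial_{s'}^2)-\varepsilon$ satisfies $\re\langle f,H^\infty f\rangle\le-\|f\|^2$. It is therefore invertible, also with Dirichlet conditions. Consequently $A_i^\infty$ and $A^\infty$ are invertible on $L^2(C)$, and
\begin{equation}\label{eq:Ainv}
(A^\infty)^{-1}=1+q^21_C(H^\infty)^{-1}1_C .
\end{equation}

Below the real axis $T$ does not approach its wedge value, because the rays that decay more slowly than $-\im k$ return to the corner. Their contribution turns out to be
\begin{equation}\label{eq:V}
V(\tau)=-\frac{4i}{\pi q^4}\int_\tau^{n/\sqrt2}d\xi\,\xi^2\eta\,(vv\tp+\check v\check v\tp),\qquad v=e^{-\omega(\kappa s+\beta s')} .
\end{equation}
Here $\eta^2=n^2-\xi^2$, $\kappa^2=q^2-\xi^2$, and $\beta^2=\xi^2-1$ with $\re(\omega\beta)>0$, and $\check v$ is $v$ with $s$ and $s'$ interchanged. Define $T_\tau$ on $L^2(C)$, and extend it by zero, through
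\begin{equation}
1+T_\tau=(A_*^\infty)^{-1}\big[A^\infty-q^2V(\tau)\big].
\end{equation}
The central estimates, proven in Appendix~\ref{app:corner} uniformly for $0\le\tau\le n/\sqrt2$, are
\begin{align}
\|T\|_1&\lesssim\ln K+\sum_mc_m,\qquad c_m=\frac1{K|\beta_m||1-z_m|},\label{eq:T1}\\
\|T-T_\tau\|&\lesssim\|Z_\tau\|+\Big(\sum_mc_m^2\Big)^{1/2}+o(1),\label{eq:T2}\\
Z_\tau&=\sum_m\frac{4i\xi_m^2\eta_m}{\tilde q^4(k+1/\kappa_m)}\Big(\frac{z_m}{1-z_m}+\theta_m\Big)v_mv_m\tp .\label{eq:Z}
\end{align}
Here $v_m=e^{-\omega(\kappa_ms+\beta_ms')}$, and $\theta_m$ is $1$ for $\re\xi_m>\tau$ and $0$ otherwise.

The operator $1+T_\tau$ is invertible exactly when
\begin{equation}\label{eq:W}
W(\tau)=\det\big[1-q^2(A^\infty)^{-1}V(\tau)\big]
\end{equation}
is nonzero. The integrand of Eq.~(\ref{eq:V}) is analytic in trace norm near $(0,n/\sqrt2\,]$, apart from the cut $\xi^2\in1+i[0,\infty)$. On and below the real axis it is $O(|\xi-1|^{-1/2})$, so the integration path may be moved below $\xi=1$. Thus $W$ is analytic in a connected domain containing both $(0,1)$ and $(1,n/\sqrt2\,]$. Since $W(n/\sqrt2)=1$, its zeros there are isolated. We define
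\begin{equation}
\mathcal E=\{\gamma\in(0,\gfp):W(n\sin\alpha_\gamma)=0\}.
\end{equation}
This set is the same for all parities.

\section{\label{sec:leaky}Leaky resonances}

Enlarge the interval $\mathcal I$ slightly, still avoiding $\mathcal E$. Let $\gamma=-\im k\in\mathcal I$ and $\tau=n\sin\alpha_\gamma$, and let $k$ be at least $M/K$ away from all ray values. Appendix~\ref{app:sums} shows that $\sum c_m\lesssim\ln K$, and that the right-hand side of Eq.~(\ref{eq:T2}) is as small as desired if first $M$ and then $K$ is taken large. The same holds for $1\le\im k\le2$ with $\tau=n/\sqrt2$. The inverse of $1+T_\tau$ is bounded for these $\tau$. On both sets,
\begin{equation}\label{eq:lnD}
\ln D=\ln\det(1+T_\tau)+\mathrm{tr}\ln\big[1+(1+T_\tau)^{-1}(T-T_\tau)\big]=O(\ln K)
\end{equation}
is therefore continuous and single valued, the last logarithm being defined by its power series.

Draw a disk of radius $3M/\re k_\m$ around each ray value. We claim that the connected clusters of disks with decay rates in $\mathcal I$ have diameter $O(1/K)$. The argument goes back to Jarn\'{\i}k \cite{Jarnik}. Consider the ray values within $M'/K$ of a given point. By Eq.~(\ref{eq:rayexp}), their indices $\m$ lie within $O(M'/K)$ of two arcs of a curve $\pi|\m|-\im\Lambda(\chi)=\mathrm{const}$. Each arc has length $O(M')$ and curvature $\asymp1/K$. Three indices near one arc span a triangle of area $O(M'^3/K)<1/2$, and are hence collinear. A straight line stays within $O(M'/K)$ of such an arc over a length $O(\sqrt{M'})$ only, so there are $O(\sqrt{M'})$ indices. A chain of disks reaching out to the distance $M'/K$ would need $\gtrsim M'/M$ of them. This is impossible for a large fixed $M'\gg M^2$.

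By Eq.~(\ref{eq:lnD}), $D$ has no zeros outside the clusters and winding number zero along their boundaries. By Eq.~(\ref{eq:close}), each $\tilde k_\m$ lies in the disk around $k_\m$. Every cluster thus contains as many resonances as ray values. This proves (ii).

\section{\label{sec:length}Length spectrum}

We first need a rough bound that also covers the real axis and the set $\mathcal E$. For real $x$, multiply $D$ by $\prod(k-\tilde k_\m)$, taken over the $O(K)$ poles with $|\tilde k_\m-x-i|\le9$. The result $F$ is analytic in that disk. Some concentric circle with radius between $8$ and $9$ stays $c/K$ away from all poles. On it $|1-z_m|\gtrsim1/K$, so that $\ln|D|\le\|T\|_1\lesssim K$ by Eqs.~(\ref{eq:beta}) and (\ref{eq:T1}). Hence $\ln|F|\lesssim K$ inside, while $\ln|F(x+i)|\gtrsim-K$ by Eq.~(\ref{eq:lnD}). Jensen's formula and the Borel-Carath\'eodory inequality show that the disk $|k-x-i|\le3$ contains $O(K)$ resonances and that
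\begin{equation}\label{eq:jensen}
\int_{|k-x-i|\le3}d^2k\,\big(|D'/D|+\big|\ln|D|\big|\big)\lesssim K .
\end{equation}

Now let $\gamma\notin\mathcal E$ and integrate $e^{-ink\ell}D'/D$ around the following contour. The top is the line $\im k=1$. The bottom is the line $\im k=-\gamma$, with detours around the $O(K)$ clusters that meet it, and has length $O(K)$. The vertical sides lie within unit distance of $\re k=K$ and $\re k=2K$. By Eq.~(\ref{eq:jensen}) they can be placed such that they contribute $O(K)$. On the top and the bottom we integrate by parts and use Eq.~(\ref{eq:lnD}), which gives $O(K\ln K)$. Straightening the contour adds or removes $O(K)$ resonances, by (ii) and the bound above. With Eqs.~(\ref{eq:close}) and (\ref{eq:rayexp}) we obtain
\begin{equation}\label{eq:transfer}
\sum_{\substack{K<\re k_j\le2K\\ \gamma_j\le\gamma}}e^{-ink_j\ell}
=\sum_\m f(\m)\,e^{-i\pi\ell|\m|/a}+O(K\ln K).
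\end{equation}
Here $f=e^{\ell\Lambda(\chi)/a}$ for $K<\pi|\m|/(na)\le2K$ and $\alpha_\gamma\le\chi\le\pi/2-\alpha_\gamma$, and $f=0$ elsewhere.

The sum over $\m$ is evaluated by Poisson summation, as in Refs.~\cite{BerryTabor,Bittner2014}; we keep track of the errors. The oscillations of $f$ over the lattice cells add up to $O(K)$. We may therefore convolve $f$ with a fixed smooth bump function at the cost $O(K)$. The derivatives of the smoothed $f$ have integrals $O(K)$ in absolute value. The Poisson term with index $\mathbf n\in\mathbb Z^2$ has the phase $2\pi\mathbf n\cdot\m-\pi\ell|\m|/a$. If $\ell_{\mathbf n}=2a|\mathbf n|>\ell_{\max}$, its gradient is $\gtrsim|\mathbf n|$ and its higher derivatives are $O(1/K)$. Three integrations by parts then bound the term by $O(K|\mathbf n|^{-3})$, which is summable.

In the finitely many remaining terms we undo the smoothing and put $|\m|=nak/\pi$. With $\chi_{\mathbf n}$ the polar angle of $\mathbf n$, they become
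\begin{equation}\label{eq:poisson}
\frac{n^2a^2}{\pi^2}\int_K^{2K}dk\,k\,e^{-ink\ell}\int_{\alpha_\gamma}^{\pi/2-\alpha_\gamma}d\chi\,
e^{\ell\Lambda(\chi)/a+ink\ell_{\mathbf n}\cos(\chi-\chi_{\mathbf n})}.
\end{equation}
For $\mathbf n=0$ the $k$ integral is $O(K/\ell)$, so that $e^{\ell\Lambda/a}$ may be replaced by $1$ at the cost $O(K)$. This gives the first term of Eq.~(\ref{eq:rho}).

For $\mathbf n\ne0$, the amplitude has bounded variation. By assumption it is smooth at the stationary points, and none of these is an end point. If $\mathbf n$ lies in the sector, the $\chi$ integral equals
\begin{equation}
\sqrt{\frac{2\pi}{nk\ell_{\mathbf n}}}\;e^{\ell\Lambda(\chi_{\mathbf n})/a}\,e^{i(nk\ell_{\mathbf n}-\pi/4)}+O(1/k).
\end{equation}
The $k$ integral of the leading term is $O(\sqrt K/|\ell-\ell_{\mathbf n}|)$. We may thus replace $e^{\ell\Lambda/a}$ by $e^{\ell_{\mathbf n}\Lambda/a}=R_\po$. Each PO corresponds to $F_\po/2$ such vectors, which yields the amplitudes in Eq.~(\ref{eq:rho}). If $-\mathbf n$ lies in the sector, the leading term oscillates like $e^{-ink(\ell+\ell_{\mathbf n})}$ and contributes $O(\sqrt K)$, as do the complex conjugate terms in Eq.~(\ref{eq:rho}). For all other $\mathbf n$ the $\chi$ integral is $O(1/k)$. Summing over $K=k_{\max}/2,\,k_{\max}/4,\dots$ proves (i).

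\section{\label{sec:tir}Confined resonances}

Close to the real axis the relevant value of $\tau$ is $n\sin\ac=1$. We first show that $W(1)\neq0$ for all $n$ outside a discrete set. Substituting $(\kappa,\beta)=\sqrt{n^2-2}\,(\cos\vartheta,\sin\vartheta)$ in Eq.~(\ref{eq:V}) gives
\begin{equation}
V(1)=-\frac{4i}{\pi q^4}\int_0^{\pi/2}d\vartheta\,\xi\eta\,\hat v\hat v\tp,\qquad\hat v=\sqrt{\kappa\beta}\,v,\qquad\|\hat v\|^2=\tfrac12 .
\end{equation}
Together with Eq.~(\ref{eq:Ainv}) this shows that $W(1)$ is real analytic for $n>\sqrt2$. As $n\to\sqrt2$, $\hat v$ is an ever wider dilate of a fixed function in $L^2(C)$. Approximating that function by a smooth one with compact support inside $C$, one finds $(H^\infty)^{-1}\hat v+\hat v\to0$. Since $q\to1$, Eq.~(\ref{eq:Ainv}) gives $(A^\infty)^{-1}\hat v\to0$. Dominated convergence yields $W(1)\to1$, so the zeros in $n$ are isolated.

Assume $W(1)\neq0$, and put $y=K^{-1/3+\nu}$ with small $\nu>0$. Appendix~\ref{app:sums} shows that $\|T-T_{\tau=1}\|$ is small on at least half of each disk of radius $y/10$ centered at a point $x-iy$. On this half, $\ln|D|\gtrsim-1-\|T\|_1$ by the first equality in Eq.~(\ref{eq:lnD}).

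On the concentric disk of radius $y/2$, let $N_x$ be the number of poles and $M_x$ the mean of $1+\|T\|_1$. The function
\begin{equation}
g=\ln|D|+\sum\ln\big(|k-\tilde k_\m|/y\big),
\end{equation}
summed over these poles, is subharmonic there and at most $\|T\|_1$. Averaging over the good half provides a point with $g\gtrsim-(M_x+N_x)$. Apply the mean value inequality to the disk of radius $2y/5$ around that point. It shows that $|g|$, and hence $\big|\ln|D|\big|$, has mean $O(M_x+N_x)$ over $|k-x+iy|\le3y/10$.

The average of $M_x$ over $x$ is $O(\ln K)$ by Eqs.~(\ref{eq:T1}) and (\ref{eq:mean}). Poles with decay rate $\asymp y$ have $|\alpha-\ac|\lesssim y^2$. There are $O(K^2y^2)$ of them, so the average of $N_x$ is $O(Ky^3)=O(K^{3\nu})$. Therefore
\begin{equation}\label{eq:layer}
\int d^2k\,\big|\ln|D|\big|\lesssim K^{1+3\nu}y\qquad\text{over }K\le\re k\le2K,\quad|\im k+y|\le y/5 .
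\end{equation}

For smooth $\Phi$ with compact support,
\begin{equation}\label{eq:green}
\sum_j\Phi(k_j)-\sum_\m\Phi(\tilde k_\m)=\frac1{2\pi}\int d^2k\,\ln|D|\,\Delta\Phi .
\end{equation}
Write $\gamma=-\im k$, and let $\phi\ge0$ be supported in $(1,2)$. Let $\psi(\gamma)$ be a cutoff that equals $1$ on $[-1,4y/5]$ and vanishes outside $[-2,6y/5]$. We take $\Phi=\phi(\re k/K)\psi(\gamma)$, and then the same function multiplied by $\gamma$. The derivatives of $\phi$ contribute $O(1)$ by Eq.~(\ref{eq:jensen}), and the band $1\le\im k\le2$ contributes $O(K\ln K)$ by Eq.~(\ref{eq:lnD}). With Eq.~(\ref{eq:layer}), the right-hand side of Eq.~(\ref{eq:green}) is $O(K^{1+3\nu}/y)=o(K^2)$ in the first case and $O(K^{1+3\nu})$ in the second. The sums over $\m$ follow from Eqs.~(\ref{eq:rayexp}) and (\ref{eq:close}). Abbreviating $\Phi_j=\phi(\re k_j/K)\psi(\gamma_j)$, we find
\begin{equation}
\sum_j\Phi_j=\Big(1-\frac{4\ac}\pi\Big)\int dk\,\frac{n^2a^2k}{2\pi}\,\phi(k/K)+o(K^2),\qquad
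\sum_j\gamma_j\Phi_j\lesssim K^{1+3\nu}.
\end{equation}
All $\gamma_j$ are positive. The resonances with $\gamma_j>K^{-1+4\nu}$ therefore contribute only $O(K^{2-\nu})$ to the first sum. Choosing $4\nu<\epsilon$, letting $\phi$ tend to the indicator function of $(1,2)$, and summing over dyadic $K$ proves (iii).

\section{\label{sec:conc}Conclusions}

We have derived a trace formula for the long-lived part of the spectrum of the dielectric square from the exact wave equation. Discarding the resonances that decay faster than $\gamma$ removes exactly those POs that decay faster than $\gamma$, and leaves the other peaks unchanged to leading order. An arbitrarily small fixed cutoff thus suffices to recover the confined POs with their full amplitudes. The generalized superscar model has been justified with an error $O(1/k)$ for the leaky resonances. For generic $n$, the decay rates of almost all confined resonances, which that model does not describe, are $O(k^{-1+\epsilon})$. This is consistent with the $1/k$ law obtained semiclassically for the corner losses of hexagons \cite{Wiersig}.

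For the Teflon ($n=1.430$) and alumina ($n=3.050$) squares of Ref.~\cite{Bittner2010}, the confined fractions $1-4\ac/\pi$ are $1.4\%$ and $57\%$. The observed fractions were $2\%$ and $20\%$, the latter without counting degeneracies. Equation~(\ref{eq:rho}) shows that a fixed cutoff in width acts asymptotically as a cutoff angle below $\ac$. The angle of $28^\circ$ fitted for alumina, and the reduced peaks of confined POs, must therefore be attributed to the finite frequency or to the detection. They are not a property of the narrow resonances at high frequencies.

Some limitations remain. The constants are not explicit, so no error bar follows for the measured range $ka\lesssim130$. The two exceptional sets have been shown to be discrete, not empty, and (iii) bounds the widths from above only. The perimeter term of Weyl's law is hidden in the remainder of Eq.~(\ref{eq:main}). Transverse electric modes and other shapes, including the circle, have not been treated.

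\appendix

\section{\label{app:slab}The dielectric slab}

Let $R^D$ be the Dirichlet resolvent of $h$ on $s>0$, and $\hat R=R-R^D$. Put $u=Pe^{-\omega\kappa s}$ and $\varphi=I[e^{i\xi(k-X)}\pm e^{i\xi(k+X)}]$. Off the cut $\lambda\in\tilde q^2-i[0,\infty)$, matching at $X=k$ gives
\begin{align}
P\hat RP&=\Big[\frac1{\kappa-i\xi}+\frac{2i\xi}{\tilde q^2}\frac z{1-z}\Big]uu\tp,\label{eq:RPP}\\
I\hat RP&=(P\hat RI)\tp=\frac{\varphi u\tp}{(\kappa-i\xi)(1-z)},\qquad
I\hat RI=IR_{\rm f}(\xi)I+\frac{i\,r_\xi\,\varphi\varphi\tp}{2\xi(1-z)} .\label{eq:RII}
\end{align}
Note that $\kappa-i\xi=-2i\xi/(1+r_\xi)$ and $\partial_\xi\ln r_\xi=2i/\kappa$.

Suppose that $|\xi|\gtrsim1$ and that $\im(\xi k)$ is bounded below. With the attenuation length $d=K/(1+|\im(\xi k)|)$,
\begin{equation}\label{eq:norms}
\|u\|^2=\frac1{2\re(\omega\kappa)},\quad\|\varphi\|^2\lesssim d,\quad
\|IR_{\rm f}I\|\lesssim\frac d{|\xi|},\quad\|IR_{\rm f}I\|_1\lesssim\frac K{|\xi|}\ln(2+|\xi|d).
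\end{equation}
The third bound is Schur's test. For the fourth, write
\begin{equation}
\frac{ik}{2\xi}e^{i\xi k|t_1-t_2|}=\frac{k^2}{2\pi}\int\frac{e^{ip(t_1-t_2)}\,dp}{p^2-\xi^2k^2}.
\end{equation}
The path stays within a bounded distance of the real axis and $\gtrsim K/d$ away from the poles. Each exponential is an operator of rank one and bounded norm, and integration gives the bound.

Fix $\lambda_1\in(n^2/2,q^2)$ and consider the half plane to the left of $\lambda_1+\omega\mathbb R$, with the root $\im(\xi k)\ge0$. There $\re(\omega\kappa)\asymp1+|\xi|$, and $r_\xi=(\xi-i\kappa)^2/\tilde q^2$ is bounded and vanishes at infinity. An eigenvalue, $z=1$, thus has bounded $\xi$ and bounded $\im(\xi k)$. Since $r_\xi=-e^{2i\arcsin(\xi/\tilde q)}$, Eq.~(\ref{eq:slab}) reads
\begin{equation}
k\xi_m+\arcsin(\xi_m/\tilde q)=\pi(m+1)/2 .
\end{equation}
By contraction it has one solution for each $m$. Only $m\ge0$ is needed, because $\pm\xi$ are equivalent and $\xi=0$ is not an eigenvalue. The solutions satisfy $\im(k\xi_m)=O(1/K)$. For large $b$ this implies $|\im\xi_m^2|\le\sigma^2/2$. Hence $\eta_m^2$ avoids the cut, $-\pi/2<\arg\beta_m<0$, and Eq.~(\ref{eq:beta}) follows. The projectors are
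\begin{equation}\label{eq:proj}
\Pi_m=\frac{2\,\phi_m\phi_m\tp}{k+1/\kappa_m},\qquad\phi_m=I\cos\Big(\xi_mX-\frac{\pi m}2\Big)+\frac{\xi_m}{\tilde q}\,u .
\end{equation}

Write $z_m=\pm e^{i\Theta_m}$ with $\Theta_m=2k\eta_m-i\ln r_{\eta_m}$. Then $z_m$ is bounded and $\partial_k\Theta_m=2n^2/\eta_m+O(K^{-1/2})$. Each equation $\Theta_m=\pi l$ therefore has exactly one solution, which is simple, and
\begin{equation}\label{eq:dist}
|1-z_m|\asymp\min\{1,\ \text{distance from $k$ to the zeros of }1-z_m\}.
\end{equation}
At that solution $(\xi_m,\eta_m)=n(m,l)/\sqrt{m^2+l^2}+O(1/K)$. Replacing $(\xi_m,\eta_m)$ by this value and $\tilde q$ by $q$ changes the logarithms of the reflection coefficients by $O(1/K|\beta_m|)$, and turns Eq.~(\ref{eq:slab}) into Eq.~(\ref{eq:ray}). This proves Eq.~(\ref{eq:close}). By Eq.~(\ref{eq:dist}), the mean over a disk of radius $\asymp y\ll1$ around $k_0$ obeys
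\begin{equation}\label{eq:mean}
\big\langle|1-z_m|^{-1}\big\rangle\lesssim\big(y+|1-z_m(k_0)|\big)^{-1}.
\end{equation}

\section{\label{app:corner}Estimates for the corner operator}

We treat the factors in Eq.~(\ref{eq:T}) in turn. The weight $w$ attaches a factor $\sigma$ to each interior variable $t$ or $t'$.

\emph{Half planes.} A sine transform in $s'$, with variable $p$, turns $\tilde G_1$ and $\tilde G_0$ into $R$ and $R^D$ at $\lambda=1+i(\sigma^2+p^2)$. There $\|R^D\|\le1/(n^2-2)$. For large $b$ one has $\im(\xi k)\asymp K(\sigma^2+p^2)/(1+p)$, so that $|z|\le1/2$ and $\sigma^2d\lesssim1/(1+p)$. By Eqs.~(\ref{eq:RPP})--(\ref{eq:norms}), $\|E_1(p)\|\lesssim(1+p)^{-2}$. For fixed $p>0$ both $z$ and $\sigma^2d$ tend to zero, and thus $E_1(p)\to E_1^\infty(p)$.

The operator $G_1$ becomes $R_{\rm f}(\zeta)$ with $\zeta^2=1+ip^2$. Its kernel is $O(e^{-|s_1-s_2|/\sqrt2})$, where $s=0$ is assigned to interior points. Hence $\|wG_1w\|\lesssim1+\sigma^2K\lesssim1$. The same holds for $\Omega_2$, and $\|G_0\|\le1$. All $A_i^{\pm1}$ are therefore analytic and uniformly bounded, and $A_if\to A_i^\infty f$ for $f\in L^2(C)$. Since the limits are invertible, $A_*^{-1}f\to(A_*^\infty)^{-1}f$ as well.

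\emph{The product.} Let $\varrho=e^{c(s-s')}$ on $C$. Since $\Omega_1\cap\Omega_2=C$,
\begin{equation}
E_2A_0^{-1}E_1=(E_21_C\varrho^{-1})(\varrho A_0^{-1}\varrho^{-1})(\varrho1_CE_1).
\end{equation}
The form of $e^{3\pi i/4}H$ is coercive on $H_0^1(C)$ and remains so after conjugation with $\varrho$ if $c$ is small. The middle factor is thus bounded and converges in norm. The operator $e^{cs}1_CE_1(p)$ has rank one and norm $O((1+p)^{-2})$. The squared Hilbert-Schmidt norm of the last factor is
\begin{equation}
\frac2\pi\int_0^\infty dp\,\|e^{cs}1_CE_1(p)\|^2\int_0^\infty ds'\,e^{-2cs'}\sin^2ps'\lesssim1 .
\end{equation}
By dominated convergence this factor converges in the Hilbert-Schmidt norm, and by symmetry so does the first. The product thus converges in trace norm to its wedge value.

\emph{The operator $U$.} Equation~(\ref{eq:Gt}) also holds for the $\tilde G_i$, with one or both resolvents replaced by $R^D$, which has no poles. Therefore
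\begin{equation}\label{eq:U}
U=w\Big[\frac1{2\pi i}\int_{\mathcal L}d\lambda\,\hat R(\lambda)\otimes\hat R(n^2-\lambda)+\sum_m\Pi_m\otimes\hat R(\eta_m^2)\Big]w .
\end{equation}
On $\lambda=\lambda_0+\omega\mu$ both factors have $|1-z|\gtrsim1$, $|\xi|^2\asymp1+|\mu|$, and $d\lesssim\min(K,|\xi|/|\mu|)$. By Eq.~(\ref{eq:norms}), $P\hat RP$ and $\sigma I\hat RP$ have trace norms $O(|\xi|^{-2})$, and $\sigma^2I\hat RI$ has trace norm $O(|\xi|^{-1}\ln(2+1/|\mu|))$. Because $w$ vanishes on $S$, the last block occurs only together with $P\hat RP$. The integral thus has bounded trace norm. For fixed $\mu\ne0$, $z$ and $\sigma^2d$ tend to zero. The integral therefore converges in operator norm to its $C$-$C$ block with $z=0$.

The weighted $\Pi_m$ has trace norm $O(1/K)$. The weighted $\hat R(\eta_m^2)$ has trace norm $O(\ln K+Kc_m)$. This proves Eq.~(\ref{eq:T1}).

Next consider a block of the sum in Eq.~(\ref{eq:U}) with at least one interior variable. As a function of that variable, say $t$, its kernel consists of a bounded number of sums $\sum a_me^{i\nu_mt}$. The frequencies $\nu_m$ are $\pm k\xi_m$ or $\pm k\eta_m$ and have bounded imaginary parts. For the term $IR_{\rm f}I$ this holds on each side of the diagonal separately. The $a_m$ are functions of the other variables, with $L^2$ norms $O(c_m)$. Inserting a smooth majorant of $[0,1]$ and applying Schur's test gives
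\begin{equation}
\int_0^1dt\,\Big\|\sum a_me^{i\nu_mt}\Big\|^2\lesssim\sum N_m\|a_m\|^2,
\end{equation}
where $N_m$ is the number of frequencies whose real parts are within unit distance of $\re\nu_m$. For $k\xi_m$ one has $N_m\lesssim1$. For $k\eta_m$ one has $N_m\lesssim1/|\xi_m|$. In that case, however, the other coordinate of the same point is exterior, and Eq.~(\ref{eq:proj}) supplies an extra factor $\xi_m$ in $a_m$. All these blocks therefore have Hilbert-Schmidt norm $\lesssim(\sum c_m^2)^{1/2}$.

It remains to consider the $C$-$C$ block of the sum. By Eqs.~(\ref{eq:RPP}) and (\ref{eq:proj}) it equals
\begin{equation}
Z_\tau+\sum_m\frac{2\xi_m^2}{\tilde q^2(k+1/\kappa_m)}\Big[\frac1{\beta_m-i\eta_m}-\frac{2i\eta_m}{\tilde q^2}\theta_m\Big]v_mv_m\tp .
\end{equation}
The last expression is a Riemann sum with spacing $\pi/k$, to which the terms with $|\beta_m|\le\delta$ contribute $O(\delta)$. It converges to
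\begin{equation}\label{eq:riemann}
\frac2{\pi q^2}\int_0^{n/\sqrt2}d\xi\,\frac{\xi^2(vv\tp+\check v\check v\tp)}{\beta-i\eta}+V(\tau).
\end{equation}

For the wedge, $h^\infty$ has the spectrum $\{0,q^2\}-i[0,\infty)$, and $P\hat R^\infty P=uu\tp/(\kappa-i\xi)$. The contour in Eq.~(\ref{eq:conv}) passes above $0$ and $q^2$ and below $1$ and $n^2$. Deform it into $n^2/2+\omega\mathbb R$ and two loops around $[0,n^2/2]$ and $[n^2/2,n^2]$. Because $(\kappa-i\xi)^{-1}-(\kappa+i\xi)^{-1}=2i\xi/q^2$, the loops give the integral in Eq.~(\ref{eq:riemann}). The line gives the limit of the integral in Eq.~(\ref{eq:U}). Hence $\|U-U^\infty-V(\tau)\|$ is bounded by the right-hand side of Eq.~(\ref{eq:T2}). Finally, the strong convergence of $A_*^{-1}$ becomes norm convergence after multiplication by the compact limit operators, which depend continuously on $\tau$. This proves Eq.~(\ref{eq:T2}).

\section{\label{app:sums}Sums over the slab modes}

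Let $\gamma=-\im k$ and $n\sin\alpha=\re\xi_m$. From $(k\eta_m)^2=n^2k^2-(k\xi_m)^2$ and $\im(k\xi_m)=O(1/K)$ one obtains
\begin{equation}\label{eq:mod}
\ln|z_m|=\frac{2n}{\cos\alpha}\big[\gamma-\gamma_{\rm ray}(\alpha)\big]+O\Big(\frac1{K|\beta_m|}\Big).
\end{equation}
Treating $m$ in Eq.~(\ref{eq:slab}) as a real variable gives
\begin{equation}\label{eq:der}
\partial_m\Theta_m=-\pi\,\frac{\xi_m}{\eta_m}\,\frac{k+1/\beta_m}{k+1/\kappa_m},\qquad
\partial_m^2\Theta_m=-\frac{\pi^2n^2}{2k\eta_m^3}+O\Big(\frac1{K^2|\beta_m|^3}\Big).
\end{equation}
Van der Corput's inequality bounds a sum of $j$ consecutive phase factors, whose phase has a second derivative of size $\asymp\mu$, by $O(j\mu^{1/2}+\mu^{-1/2})$ \cite{GrahamKolesnik}. Wherever $|\beta_m|\gg K^{-1/3}$, it yields for $p\ge1$
\begin{equation}\label{eq:vdc}
\Big|\sum_{j\ \text{terms}}(z_m/|z_m|)^p\Big|\lesssim j\sqrt{p/K}+\sqrt{K/p}.
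\end{equation}
We apply this to the expansions $z/(1-z)=\sum_{p\ge1}z^p$ for $|z|<1$ and $z/(1-z)+1=-\sum_{p\ge1}z^{-p}$ for $|z|>1$. The $m$th term of $Z_\tau$ has norm $O(c_m)$.

\emph{Fixed decay rate.} In the situation of Sec.~\ref{sec:leaky}, define $m_0$ by $\re\xi_{m_0}=\tau$ and put $j=|m-m_0|$. For $j$ above a constant, Eq.~(\ref{eq:mod}) shows that $\ln|z_m|$ has the sign of $m-m_0$ and modulus $\gtrsim j/K$. Together with Eqs.~(\ref{eq:close}) and (\ref{eq:dist}) this gives $|1-z_m|\gtrsim(M+j)/K$. Hence
\begin{equation}
\sum c_m\lesssim\ln K,\qquad\sum c_m^2\lesssim1/M+(\ln K)/K .
\end{equation}
In $Z_\tau$, the terms with $j\le\sqrt M$ contribute $O(M^{-1/2})$, and those with $|\beta_m|\le\delta$ contribute $O(\delta)$. In the other terms we use the expansions, with constants that now depend on $\delta$. The operator multiplying the $p$th phase factor has norm $\lesssim K^{-1}e^{-cpj/K}$, and its derivative in $m$ is $\lesssim pK^{-2}e^{-cpj/K}$. Summation by parts with Eq.~(\ref{eq:vdc}) bounds the total by
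\begin{equation}
\sum_{p\ge1}(pK)^{-1/2}e^{-cp\sqrt M/K}\lesssim M^{-1/4}.
\end{equation}
Choosing $\delta$ small and then $M$ large makes $\|Z_\tau\|$ small. For $1\le\im k\le2$ all $|z_m|\le e^{-c}$, and the same steps give $Z_{n/\sqrt2}=o(1)$, $\sum c_m\lesssim1$, and $\sum c_m^2=o(1)$.

\emph{Small decay rate.} In the situation of Sec.~\ref{sec:tir}, $|k-k_0|\le y/10$ with $k_0=x-iy$, and $\tau=1$. Call $m$ critical if $|\beta_m(k_0)|\le C_0y$, where $C_0$ is a large constant. Divide the other indices into dyadic blocks $|\beta_m|\asymp\beta$ on either side of $\xi=1$. Each block has $O(K\beta^2)$ terms.

For $\re\xi_m<1$, Eqs.~(\ref{eq:mod}) and (\ref{eq:der}) give $-\ln|z_m|\asymp\beta$ and $\im\partial_m\Theta_m=O(1/K\beta)$. For $\re\xi_m>1$ they give $\ln|z_m|\asymp y$ and $\im\partial_m\Theta_m=O(y/K+K^{-2}\beta^{-3})$. In both cases the variation of $\ln|z_m|$ over the block is $\lesssim\big|\ln|z_m|\big|$. The operator multiplying the $p$th phase factor thus has norm and total variation $\lesssim e^{-cpy}/K\beta$. By Eq.~(\ref{eq:vdc}), the block contributes to $Z_1$ at most
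\begin{equation}
\frac1{K\beta}\sum_{p\ge1}e^{-cpy}\big(K\beta^2\sqrt{p/K}+\sqrt{K/p}\big)\lesssim\frac{\beta+y/\beta}{\sqrt{Ky^3}} .
\end{equation}
The sum over the blocks is $O(K^{-3\nu/2})$. Their share of $\sum c_m^2$ is $O(\ln K/Ky^2)$.

It remains to show that the sum of $c_m$ over the $O(Ky^2)$ critical indices is small on half of the disk. By Markov's inequality it suffices that its mean be small. By Eq.~(\ref{eq:beta}), the sum of $1/K|\beta_m|$ over any $j$ indices is $O(\sqrt{j/K})$. Fix a large $N$. By Eq.~(\ref{eq:mean}), the indices with $|1-z_m(k_0)|\ge Ny$ contribute $O(1/N)$ to the mean. The others contribute $O(\sqrt{j/Ky^2})$, where $j$ is their number. At most $O(K^{1/3+\nu})$ of them have $|\beta_m|\le K^{-1/3+\nu/2}$. To count the rest, majorize the indicator function of $|\arg z_m|\le2Ny$ by a Fej\'er kernel of order $\asymp1/Ny$ and use Eq.~(\ref{eq:vdc}). For fixed $N$ this gives
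\begin{equation}
j\lesssim K^{1/3+\nu}+Ky^3+\sqrt{Ky}=o(Ky^2).
\end{equation}
The mean is therefore $O(1/N)+o(1)$, as required.

\end{document}
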